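# A short proof that semisimple classes of PSL_n(q) and PSp_{2n}(q) collapse

Claude

*Autonomous unpublished manuscript*

**Abstract.** Andruskiewitsch, Carnovale and García proved that, with explicit exceptions, the nontrivial semisimple conjugacy classes of $\mathrm{PSL}_n(q)$ and $\mathrm{PSp}_{2n}(q)$ collapse. We deduce their theorem from one short group-theoretic lemma and linear algebra. The proof shows that all these classes are of type C, as is the class of split involutions of $\mathrm{PSp}_4(7)$, which they left open. We also show, without the classification of finite simple groups, that the remaining exceptions are not of type C, D or F.

## 1. Introduction

Let $k=\mathbb F_q$ have characteristic $p$. Let $\Gamma$ be either $\mathrm{SL}(V)$ with $\dim_kV=n\ge2$, or $\mathrm{Sp}(V)$ with $\dim_kV=2n\ge4$. Bars denote images in $\mathrm{PGL}(V)$, and $G=\bar\Gamma$. An element is *semisimple* if its order is prime to $p$. An element of $\Gamma$ is *irreducible* if its characteristic polynomial is irreducible. For odd $q$, a *split involution* of $\mathrm{PSp}_4(q)$ is the image of a nonscalar $x\in\mathrm{Sp}_4(q)$ with $x^2=1$.

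A conjugacy class $\mathcal O$ of a finite group is **of type C** if there are a subgroup $H$ and distinct conjugacy classes $R,S$ of $H$, both contained in $\mathcal O$, such that:

- $H=\langle R,S\rangle$;
- some element of $R$ fails to commute with some element of $S$;
- $\min(|R|,|S|)>2$ or $\max(|R|,|S|)>4$.

A class of type C *collapses*: its Nichols algebra is infinite-dimensional for every finite faithful complex 2-cocycle [III, Lemma 2.8 and Theorem 2.9]. This general criterion comes from [HV] and also underlies the earlier proof. There are two other such criteria, types D and F. Like type C, each requires a pair of noncommuting elements $r,s\in\mathcal O$ that are not conjugate in $\langle r,s\rangle$.

A *subrack* of $\mathcal O$ is a nonempty subset $Y$ stable under conjugation by $\langle Y\rangle$. It is *abelian* if its elements commute, and *indecomposable* if it is a single $\langle Y\rangle$-class. The class $\mathcal O$ is *sober* if every subrack is abelian or indecomposable. It is *austere* if this holds for the subracks generated by two elements. An austere class is therefore not of type C, D or F.

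**Theorem A.** *Let $x\in\Gamma$ be semisimple and nonscalar. The class $\mathcal O$ of $\bar x$ in $G$ is of type C, and hence collapses, except in the following cases.*

- **(a)** *$G=\mathrm{PSL}_n(q)$ with $n$ prime, and $x$ is irreducible. If $n=2$ and $q$ is odd, we also require $|\bar x|>3$.*
- **(b)** *$G=\mathrm{PSL}_2(3)$ or $\mathrm{PSL}_2(5)$, and $\bar x$ is an involution.*
- **(c)** *$G=\mathrm{PSp}_4(3)$ or $\mathrm{PSp}_4(5)$, and $\bar x$ is a split involution.*

**Theorem B.** *The classes in* (a) *and* (b) *are sober, and those in* (c) *are austere. None of them is of type C, D or F.*

### Previous results

The main theorem of [VII] says that a nontrivial semisimple class of $G$ collapses unless it appears in [VII, Table 1] or is the split involution class of $\mathrm{PSp}_4(q)$ with $q\in\{3,5,7\}$. That table consists exactly of the classes (a) and (b). Theorem A therefore contains that theorem in full.

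The proof in [VII] relies on [III] for $\mathrm{PSL}_2(q)$ and for reducible elements of $\mathrm{SL}_n(q)$. It treats the symplectic groups through Frobenius-stable tori, cuspidal classes in Weyl groups and a series of matrix computations.

That the classes (a) with $n>3$ are not of type C, D or F is proved in [VII] from the subgroup lists of [GPPS], which depend on the classification of finite simple groups. The class (c) for $q=5$ is checked there by computer. For $\mathrm{PSL}_2(q)$, all subracks are described in [HL] using Dickson's classification of subgroups.

More recently, Andruskiewitsch and Carnovale [AC] treated the other Chevalley groups, referring to [VII] for the present two families. They show that the split involutions of $\mathrm{PSp}_4(q)$, $q=3,5,7$, collapse by a further criterion, type $\Omega$. Their Table 1 does not decide whether the class for $q=7$ is of type C, D or F. Computations reported in [VII] had suggested that it is not.

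### What is new

1. The proof of Theorem A, in §§2–5, is short and elementary. It includes the cases that [VII] takes from earlier papers. It uses no algebraic groups, root systems or computer calculations.
2. Type C alone suffices, and it covers the split involutions of $\mathrm{PSp}_4(7)$.
3. Theorem B is proved in §6 without the classification of finite simple groups and without a computer. It is not needed for Theorem A.

Our main tool, Lemma 1, extends the criterion of [AC, §2.2] from quasisimple subgroups to arbitrary subgroups satisfying a commutator condition. The point of the extension is that it applies to $p$-groups. The ideas of using cosets of unipotent subgroups and field-extension subgroups come from [III, VII].

### Standard facts

We write $x^N$ for the set of $N$-conjugates of $x$, and $[N,x]$ for the group generated by the commutators of $x$ with elements of $N$. The proof that the classes are of type C uses only the following textbook group theory.

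- **(F1)** If an element $x$ of order prime to $p$ normalizes a finite $p$-group $U$, then $N=[U,x]$ satisfies $[N,x]=N$ [Is, Chapter 4].
- **(F2)** If $K$ is a finite field with $|K|\ge4$ and $m\ge2$, then $N=\mathrm{SL}_m(K)$ is perfect and its proper normal subgroups are central [Hu, II.6]. Hence $[N,g]=N$ for every nonscalar $g\in\mathrm{GL}_m(K)$. (Otherwise commutation with $g$ would be a homomorphism $N\to Z(N)$. It would be trivial, so $g$ would be scalar.)
- **(F3)** For odd $q\ge5$, the group $\mathrm{PSL}_2(q)$ contains $A_4$ and dihedral groups of orders $q-1$ and $q+1$. For $q=7,9$ it contains $S_4$ [Hu, II.8].

## 2. The criterion

**Lemma 1.** *Let $x,y$ be commuting elements of a conjugacy class $\mathcal O$ of a finite group. Suppose that they normalize a subgroup $N\ne1$ with*
$$[N,x]=[N,y]=N\qquad\text{and}\qquad y\notin x^N.$$
*Then $\mathcal O$ is of type C.*

*Proof.* In $H=N\langle x,y\rangle$ the classes of $x$ and $y$ are $R=x^N$ and $S=y^N$, and they are distinct. Since $\langle R\rangle\supseteq[N,x]=N$, we have $H=\langle R,S\rangle$.

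Neither $x$ nor $y$ centralizes $N$, so neither centralizes $R$. Thus $y$ fails to commute with some element of $R$. Also, conjugation by $x$ is a nontrivial permutation of $R$ with a fixed point, so $|R|\ge3$. By symmetry $|S|\ge3$. ∎

The next two lemmas are standard linear algebra. We include proofs for completeness.

**Lemma 2.** *Let $x\in\mathrm{Sp}(V)$ be semisimple. Then $V=V_1\perp\dots\perp V_m$, where:*

- *$V_i=K_i^2$ for a finite extension $K_i$ of $k$, with the form $\mathrm{Tr}_{K_i/k}\circ\det$;*
- *$x$ acts on $V_i$ as an element $x_i\in\mathrm{SL}_2(K_i)$ whose trace $t_i$ generates $K_i$ over $k$.*

*Proof.* The operator $t=x+x^{-1}$ is semisimple and self-adjoint. Its primary components are mutually orthogonal and $x$-invariant, so we may assume that $K=k[t]$ is a field. Define $\beta:V\times V\to K$ by
$$\mathrm{Tr}_{K/k}\bigl(a\,\beta(u,v)\bigr)=(au,v)\qquad\text{for all }a\in K.$$
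This form is $K$-bilinear, nondegenerate and $x$-invariant. It is alternating, because $K$ is spanned by $1$ and the elements $x^j+x^{-j}$, and
$$((x^j+x^{-j})v,v)=(x^jv,v)+(v,x^jv)=0.$$

It suffices to find a nondegenerate $x$-invariant $K$-plane and split it off, since on such a plane $x$ has determinant $1$ and trace $t$. If $\beta(v,xv)\ne0$ for some $v$, take $Kv+Kxv$, which is invariant because $x^2=tx-1$. Otherwise, polarizing the identity $\beta(v,xv)=0$ gives $x=x^{-1}$. Then $x=t/2$ if $p$ is odd, and $x=1$ if $p=2$, so any nondegenerate $K$-plane will do. ∎

**Lemma 3.** *Semisimple elements of $\Gamma$ with the same characteristic polynomial are conjugate in $\Gamma$. In particular, a semisimple $x$ is conjugate to $x^q$, and in $\mathrm{Sp}(V)$ also to $x^{-1}$.*

*Proof.* Let $\Gamma=\mathrm{SL}(V)$. The two elements are conjugate in $\mathrm{GL}(V)$. The centralizer of $x$ in $\mathrm{GL}(V)$ contains the multiplicative group of an extension field of $k$, acting on one irreducible summand. As the norm is surjective, this centralizer contains elements of every determinant, and the claim follows.

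Let $\Gamma=\mathrm{Sp}(V)$. In Lemma 2, the characteristic polynomial of $x+x^{-1}$ is $\prod f_i^2$, where $f_i$ is the minimal polynomial of $t_i$ over $k$. So the characteristic polynomial of $x$ determines the pairs $(K_i,t_i)$ up to order and $k$-isomorphism. By the linear case, $t_i$ determines $x_i$ up to conjugacy in $\mathrm{SL}_2(K_i)$. ∎

From now on $x$ and $\mathcal O$ are as in Theorem A. We use Lemma 1 in the following form.

**Corollary 4.** *Let $y\in\Gamma$ be semisimple with the same characteristic polynomial as $x$, and suppose that $\bar x$ and $\bar y$ commute. Suppose that $x,y$ normalize a subgroup $N\le\Gamma$ with $1\ne N=[N,x]=[N,y]$. Then $\mathcal O$ is of type C if either*

1. *$N$ is a $p$-group and $\bar x\ne\bar y$; or*
2. *no $N$-conjugate of $x$ is a scalar multiple of $y$.*

*Proof.* By Lemma 3, $\bar y\in\mathcal O$. Since $N$ is not central, $\bar N\ne1$. Condition 2 says that $\bar y\notin\bar x^{\bar N}$. Condition 1 implies the same, since otherwise $\bar y\bar x^{-1}$ would be a nontrivial element of $\bar N$ of order prime to $p$. Apply Lemma 1 in $G$. ∎

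## 3. Linear groups: elements of order greater than 2

In this section $\Gamma=\mathrm{SL}(V)$ and $x^2$ is not scalar.

### 3.1. Reducible elements

Suppose that $x$ is reducible, and write $x=x_1\oplus x_2$ on $V=V_1\oplus V_2$ with both summands nonzero. As $x^2$ is not scalar, there are eigenvalues $a$ of $x_1$ and $b$ of $x_2$, in the algebraic closure $\bar k$, with $a^2\ne b^2$. Define $y=y_1\oplus y_2$ as follows.

- **If $\bar x^q\ne\bar x$,** put $y=x^q$.
- **If $x^q=\lambda x$ with $1\neq\lambda\in k$,** put $y=\mu x_1\oplus x_2$, where $\mu\in\{\lambda,\lambda^{-1}\}$ satisfies $\mu a\ne b$. Such a $\mu$ exists because $a^2\ne b^2$. Since $\lambda x_1=x_1^q$, the multiset of eigenvalues of $x_1$ is stable under multiplication by $\mu$.
- **If $x^q=x$,** then $x$ is diagonalizable over $k$. Take $V_1$ to be a line, write $x=\mathrm{diag}(a,b,D)$, and put $y=\mathrm{diag}(b,a,D)$.

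In each case $y$ is semisimple, commutes with $x$, has the same characteristic polynomial, and satisfies $\bar y\ne\bar x$.

Conjugation by $x$ and $y$ gives commuting semisimple operators $X,Y$ on $M=\mathrm{Hom}(V_2,V_1)$. Over $\bar k$ they have a common eigenvector on which $X$ acts by $a/b$, and $Y$ acts by $(a/b)^q$, $\mu a/b$ or $b/a$ respectively. None of these numbers is $1$. Hence
$$M_0=(X-1)(Y-1)M\ne0.$$
By semisimplicity, $X-1$ and $Y-1$ are bijective on $M_0$. So Corollary 4(1) applies with
$$N=\left\{\begin{pmatrix}1&f\\0&1\end{pmatrix}:f\in M_0\right\}.$$

### 3.2. Irreducible elements

**Lemma 5.** *If $n\ge3$ and $z\in\mathrm{SL}_n(q)$ is irreducible, then $\bar z^q\ne\bar z$.*

*Proof.* Suppose that $z^q=\lambda z$ with $\lambda\in k$, and let $a$ be an eigenvalue of $z$. Its Galois conjugates are $a^{q^i}=\lambda^ia$. There are exactly $n$ of them, so $\lambda$ has order $n$. Then
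$$1=(\det z)^2=\lambda^{n(n-1)}a^{2n}=(a^2)^n.$$
So $a^2\in\langle\lambda\rangle\subseteq k$, which forces $n\le2$. ∎

Let $x$ be irreducible and **$n$ composite**. Identify $V$ with $E=\mathbb F_{q^n}$, so that $x$ is multiplication by an element $a$ with $E=k(a)$. Let $\phi$ be the automorphism $b\mapsto b^q$ of $E$.

By Lemma 5, the stabilizer $J$ of the coset $k^\times a$ in $\mathrm{Gal}(E/k)=\langle\phi\rangle$ is a proper subgroup. Hence $J\le\mathrm{Gal}(E/K)$ for some subfield $K$ of prime degree over $k$. As $n$ is composite, $K\ne E$.

Put $y=x^q$ and $N=\mathrm{SL}_K(E)$. By (F2), $[N,x]=[N,y]=N$. Suppose that some $N$-conjugate of $x$ equals $\lambda y$ with $\lambda\in k$. Then $a$ and $\lambda a^q$ have the same minimal polynomial over $K$, so $\sigma(\lambda a^q)=a$ for some $\sigma\in\mathrm{Gal}(E/K)$. Thus $\sigma\phi\in J\le\mathrm{Gal}(E/K)$. This means that $\phi$ fixes $K$ pointwise, which is false. So Corollary 4(2) applies.

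If **$n$ is prime**, the only case outside (a) is that $n=2$, $q$ is odd and $|\bar x|=3$. Then $p\ne3$. All elements of order 3 in $G$ lift to matrices with characteristic polynomial $T^2+T+1$, so they all lie in $\mathcal O$. The two classes of 3-cycles in a subgroup $A_4$, each of size 4, show that $\mathcal O$ is of type C.

## 4. Symplectic groups: elements of order greater than 2

In this section $\Gamma=\mathrm{Sp}(V)$ and $x^2\ne\pm1$.

### 4.1. The element $x$ stabilizes a totally isotropic subspace $W\ne0$

Let $U$ be the group of isometries acting trivially on $W$, $W^\perp/W$ and $V/W^\perp$. It is a $p$-group normalized by $x$. We check that $x$ does not centralize it.

Fix $0\ne w\in W$. The group $U$ contains the maps
$$z\mapsto z+(z,w)w\qquad\text{and}\qquad z\mapsto z+(z,w)v+(z,v)w\quad(v\in W^\perp).$$
If $x$ commutes with the first, then $xw=\varepsilon w$ with $\varepsilon=\pm1$. If it also commutes with the others, then $xv\in\varepsilon v+kw$ for all $v\in W^\perp$. In that case $\varepsilon$ is the only eigenvalue of $x$ on $W^\perp$, and hence also on $V/W^\perp\cong W^*$. So $x$ is scalar, a contradiction.

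Thus $N=[U,x]\ne1$. By (F1), Corollary 4(1) applies with $y=x^{-1}$.

### 4.2. The element $x$ stabilizes no such subspace

Decompose $V$ as in Lemma 2. No $x_i$ has an eigenvalue in $K_i$, since a $K_i$-line is totally isotropic.

We claim that $|K_i|\ge4$ for some $i$. Otherwise $q\le3$, all $K_i$ equal $k$, and $m=n\ge2$. If $q=3$, then every $t_i$ is $0$, so $x^2=-1$, which is excluded. If $q=2$, then every $t_i$ is $1$, so we may assume $x_1=x_2$. The diagonal of $V_1\perp V_2$ is then invariant and totally isotropic, which is also excluded.

So assume $|K_1|\ge4$. Let $N=\mathrm{SL}_2(K_1)$ act naturally on $V_1$ and trivially on the other summands. Put
$$y=x^{-1}\ \text{ if } m\ge2,\qquad y=x^q\ \text{ if } m=1.$$
By (F2), $[N,x]=[N,y]=N$. Suppose that $y=\varepsilon gxg^{-1}$ with $g\in N$ and $\varepsilon$ a scalar, necessarily $\pm1$.

- If $m\ge2$, then $t_1=\varepsilon t_1$ and $x_i^2=\varepsilon$ for $i\ge2$. Since $x_2$ has no eigenvalue $\pm1$, we have $\varepsilon\ne1$. Hence $t_1=0$ and $x^2=-1$, a contradiction.
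- If $m=1$, let $a^{\pm1}$ be the eigenvalues of $x\in\mathrm{SL}_2(K_1)$. Then $a^q=\varepsilon a^{\pm1}$, so $a^{q^2}=a$. But $k(a)$ is a quadratic extension of $K_1=k(a+a^{-1})$, so it has degree $2n\ge4$ over $k$, a contradiction.

So Corollary 4(2) applies.

## 5. Involutions

It remains to treat the case $x^2=c\in k^\times$. Here $q$ is odd, and $c=\pm1$ if $\Gamma=\mathrm{Sp}(V)$. By Lemma 3, we may replace $x$ by any semisimple element of $\Gamma$ with the same characteristic polynomial.

In §§5.1 and 5.2 we find a conjugate $y$ of $x$ such that $\bar x,\bar y$ are distinct and commute, together with an element $u\in\Gamma$ of order $p$ inverted by both $x$ and $y$. Since $p$ is odd, Corollary 4(1) then applies with $N=\langle u\rangle$.

### 5.1. $\mathrm{SL}_n(q)$ with $c$ a square, or $\mathrm{Sp}_{2n}(q)$ with $c=1$, where $n\ge3$

In the linear case, write $c=a^2$ and take
$$x=\mathrm{diag}(a,-a,D),\qquad y=\mathrm{diag}(-a,a,D),\qquad u=1+E_{12},$$
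where $E_{12}$ is a matrix unit. The diagonal block $D$ is nonempty, so $\bar x\ne\bar y$.

In the symplectic case, the eigenspaces of $x$ are nondegenerate, so they have even dimension. We may therefore use the images of the same three matrices, with $a=1$, under the embedding $g\mapsto\mathrm{diag}(g,{}^tg^{-1})$ of $\mathrm{GL}_n(q)$ in $\mathrm{Sp}_{2n}(q)$.

### 5.2. $\mathrm{SL}_n(q)$ with $c$ a nonsquare and $n\ge3$, or $\mathrm{Sp}_{2n}(q)$ with $c=-1$

The characteristic polynomial of $x$ is $(T^2-c)^m$ with $m\ge2$. In the linear case this holds because $T^2-c$ is irreducible. In the symplectic case it follows from Lemma 2, as every $t_i$ is $0$.

A nondegenerate binary quadratic form over $k$ represents every nonzero element, so we can solve $\alpha^2-c\beta^2=c$ in $k$. On $P=k^2$ put
$$\mathbf i=\begin{pmatrix}0&c\\1&0\end{pmatrix},\qquad \mathbf j=\begin{pmatrix}\alpha&-c\beta\\ \beta&-\alpha\end{pmatrix},\qquad \mathbf h=\mathbf i\mathbf j.$$
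Then $\mathbf i^2=\mathbf j^2=c$. The three matrices have trace zero and anticommute pairwise. On $V=P^m$ take
$$x=\mathbf i\oplus\dots\oplus\mathbf i,\qquad y=\mathbf j\oplus\dots\oplus\mathbf j,\qquad u=\begin{pmatrix}1&\mathbf h\\0&1\end{pmatrix}\oplus1_{2m-4}.$$
Then $xy=-yx$, so $\bar x$ and $\bar y$ are distinct and commute. Both $x$ and $y$ invert $u$.

In the symplectic case, give $P^m$ the nondegenerate alternating form
$$(v,w)=\det(v_1,w_2)+\det(v_2,w_1)+\sum_{i\ge3}\det(v_i,w_i).$$
The maps $x,y$ preserve it because $\det\mathbf i=\det\mathbf j=-c=1$. The map $u$ preserves it because
$$\det(\mathbf hv_2,w_2)+\det(v_2,\mathbf hw_2)=\mathrm{tr}(\mathbf h)\det(v_2,w_2)=0.$$

### 5.3. $\mathrm{SL}_2(q)$ with $q\ge7$

All involutions of $G$ lift to matrices with characteristic polynomial $T^2+1$, so they all lie in $\mathcal O$. We exhibit $H,R,S$ directly, using (F3).

- If $q\ge11$, one of $q\pm1$ equals $4d$ with $d\ge3$. Let $H$ be dihedral of order $4d$, and let $R,S$ be its two classes of reflections. Each has size $d$.
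- If $q=7$ or $9$, let $H=S_4$, and let $R,S$ be its two classes of involutions. They have sizes 3 and 6.

In both cases $R$ and $S$ generate $H$ and do not commute elementwise. So $\mathcal O$ is of type C.

### 5.4. $\mathrm{Sp}_4(q)$ with $c=1$ and $q\ge7$

Write $V=P\perp P$, with the form $\det$ on each summand, and let $\mathrm{SL}_2(q)$ act diagonally. The isometry $\theta(v_1,v_2)=(v_2,-v_1)$ commutes with this action and has square $-1$. So $G$ contains $\langle\bar\theta\rangle\times\mathrm{PSL}_2(q)$.

If $g\in\mathrm{SL}_2(q)$ satisfies $g^2=-1$, then $\theta g$ is nonscalar and has square $1$. Like $x$, it has characteristic polynomial $(T^2-1)^2$. Hence, with $R,S$ as in §5.3, the sets $\bar\theta R$ and $\bar\theta S$ lie in $\mathcal O$.

Multiplication by the central element $\bar\theta$ does not change conjugation. So $\bar\theta R$ and $\bar\theta S$ are distinct classes of the group they generate, they do not commute elementwise, and each has at least three elements. Thus $\mathcal O$ is of type C.

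The only involutions not covered by §§5.1–5.4 are those in (b) and (c). **This proves Theorem A.** ∎

## 6. The exceptions: proof of Theorem B

### Case (b)

Here $G$ is $A_4$ or $A_5$. A nonabelian subgroup generated by involutions is dihedral of order 6 or 10, or is $A_5$. In each of these, all involutions are conjugate. So $\mathcal O$ is sober.

### Case (c)

Let $r,s\in\mathrm{Sp}_4(q)$ be nonscalar with $r^2=s^2=1$. They are self-adjoint and have trace zero. Write $s$ in block form with respect to the two eigenplanes of $r$.

A self-adjoint operator $f$ on a symplectic plane in odd characteristic satisfies $(fv,v)=0$ for all $v$, so it is scalar. The diagonal blocks of $s$ are therefore $\alpha$ and $-\alpha$ for some $\alpha\in k$. Hence $rs+sr=2\alpha$, that is, $rs$ is annihilated by $T^2-2\alpha T+1$.

The companion matrix of this polynomial lies in $\mathrm{SL}_2(q)$. Whenever a power of it is scalar, so is the same power of $rs$. As $\mathrm{PSL}_2(q)$ is $A_4$ or $A_5$, the order of $\bar r\bar s$ is 1, 2, 3 or 5.

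So either $\bar r$ and $\bar s$ commute, or they generate a dihedral group of order 6 or 10, whose reflections form one class. Thus $\mathcal O$ is austere.

### Case (a)

It suffices to show the following: *if $\bar x\in H\le G$, then $H$ is abelian or $H\cap\mathcal O=\bar x^H$.* We use two more textbook results.

- **Frobenius' theorem** [Hu, V.7–8]. Let $H$ be finite and $1<A<H$, with $A\cap hAh^{-1}=1$ for all $h\in H\setminus A$. Then $H=F\rtimes A$, where $A$ acts freely on $F\setminus\{1\}$.
- **Invariant Sylow subgroups** [Is, Chapter 3]. A cyclic group acting on a finite group of coprime order normalizes a Sylow subgroup for each prime.

Let $E=k[x]$, a field of prime degree $n$ over $k$. Let $\mathcal T$ be the set of conjugates of $T=E^\times/k^\times$ in $\mathrm{PGL}(V)$. Every nonscalar element of $E$ generates $E$, so distinct members of $\mathcal T$ intersect trivially.

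The normalizer $\hat T$ of $T$ in $\mathrm{PGL}(V)$ is the image of the group of $E$-semilinear maps in $\mathrm{GL}(V)$, so $|\hat T:T|=n$. By the trivial intersection property, $\mathcal O\cap T\subseteq\bar x^{\hat T}$.

**Step 1.** *Some power $z$ of $\bar x$ has prime-power order $\ell^e>n$. Moreover, if $|\bar x|$ divides $n^2-1$, then $n=2$ and $q$ is even.*

For $n=2$ this follows at once from (a). Let $n$ be odd and let $\ell$ be a prime divisor of $|\bar x|$. A power of $x$ whose image has order $\ell$ generates $E$, so it is irreducible. Lemma 5 then gives $q\not\equiv1\pmod\ell$. Since $q^n\equiv1\pmod\ell$, it follows that $\ell\equiv1\pmod n$. As $n+1$ is even and greater than 2, we get $\ell>n+1$. Both claims follow.

**Step 2.** *Every $\bar y\in H\cap\mathcal O$ is $H$-conjugate to an element of $T$.*

We use the orbit count known as Gleason's lemma. If $z$ normalizes $T'\in\mathcal T$, then $1\ne z^n\in T\cap T'$, so $T'=T$. Thus the $\ell$-element $z\in H$ has exactly one fixed point on $\mathcal T$. The $H$-orbit of $T$ is therefore the only $H$-orbit on $\mathcal T$ of length prime to $\ell$. The same argument applies to the member of $\mathcal T$ containing $\bar y$, so that member is $H$-conjugate to $T$.

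If $H\cap\hat T\not\le T$, then $\hat T=(H\cap\hat T)T$ because $n$ is prime. Then $\mathcal O\cap T\subseteq\bar x^H$, and Step 2 gives $H\cap\mathcal O=\bar x^H$. It remains to treat the other case.

**Step 3.** *If $A=H\cap\hat T$ is contained in $T$, then $H=A$, so $H$ is abelian.*

Suppose that $H\ne A$. By the trivial intersection property and Frobenius' theorem, $H=F\rtimes A$ with $F\ne1$, and $\langle\bar x\rangle$ acts freely on $F\setminus\{1\}$. In particular $|\bar x|$ is prime to $|F|$. So $\bar x$ normalizes a nontrivial Sylow subgroup of $F$, and hence its centre.

Let $B$ be a minimal nontrivial $\bar x$-invariant subgroup of this centre, and let $\tilde B$ be its preimage in $\mathrm{SL}(V)$. Commutators in $\tilde B$ define an $\bar x$-invariant alternating pairing
$$B\times B\longrightarrow\{\lambda\in k:\lambda^n=1\}.$$
By minimality, the pairing is trivial or nondegenerate.

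*Suppose that it is trivial.* Then $\tilde B$ spans a commutative $k$-algebra $C$ normalized by $x$. If $I$ is the nilradical of $C$, then $IV$ is a proper $x$-invariant subspace, so $I=0$. Thus $V\otimes\bar k$ is the direct sum of at most $n$ common eigenspaces of $C$.

The element $z$ permutes these eigenspaces. Its order is a prime power greater than $n$, so some nontrivial power of $z$ stabilizes each of them. That power centralizes $B$, contradicting freeness.

*Suppose that it is nondegenerate.* Then $n\mid q-1$ and $B$ is a nonzero symplectic space over $\mathbb F_n$, so $|B|\ge n^2$. Lifts of distinct elements of $B$ are eigenvectors, with distinct characters, for the conjugation action of $B$ on $\mathrm{End}(V)$. They are therefore linearly independent, and $|B|=n^2$.

By freeness, $|\bar x|$ divides $n^2-1$. Step 1 now gives $n=2$ and $q$ even, contradicting $n\mid q-1$.

This proves Step 3, and with it Theorem B. ∎

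## References

**[III]** N. Andruskiewitsch, G. Carnovale, G. A. García, *Finite-dimensional pointed Hopf algebras over finite simple groups of Lie type III. Semisimple classes in* $\mathrm{PSL}_n(q)$, Rev. Mat. Iberoam. 33 (2017), 995–1024; arXiv:1506.06794.

**[VII]** N. Andruskiewitsch, G. Carnovale, G. A. García, *Finite-dimensional pointed Hopf algebras over finite simple groups of Lie type VII. Semisimple classes in* $\mathrm{PSL}_n(q)$ *and* $\mathrm{PSp}_{2n}(q)$, arXiv:2301.03361.

**[AC]** N. Andruskiewitsch, G. Carnovale, *Hopf algebras over Chevalley groups*, arXiv:2603.12428.

**[GPPS]** R. Guralnick, T. Penttila, C. E. Praeger, J. Saxl, *Linear groups with orders having certain large prime divisors*, Proc. London Math. Soc. 78 (1999), 167–214.

**[HL]** I. Heckenberger, F. Li, *Subracks and second homology of the conjugacy classes of finite projective special linear groups of degree two*, arXiv:2511.15502.

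**[HV]** I. Heckenberger, L. Vendramin, *The classification of Nichols algebras over groups with finite root system of rank two*, J. Eur. Math. Soc. 19 (2017), 1977–2017.

**[Hu]** B. Huppert, *Endliche Gruppen I*, Springer, 1967.

**[Is]** I. M. Isaacs, *Finite Group Theory*, Graduate Studies in Mathematics 92, American Mathematical Society, 2008.
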